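# Quantifiers and counting for skiplists of arbitrary height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez and Sánchez showed that satisfiability is decidable for the quantifier-free theory TSL of skiplists of arbitrary height. We extend TSL with quantification over levels and addresses, linear arithmetic, and counting of nodes. With set sizes and path lengths, the quantifier-free theory is NP-complete. The quantified theory is NEXPTIME-complete if it allows either counting or strict guards between quantified levels, and undecidable if it allows both. We also identify quantified fragments that are NP-complete and $\Sigma_2^p$-complete.

## 1. Introduction

### Previous results

TSL describes heaps in which each node stores an unbounded array of pointers, one for each level. The main theorem of [1], developed further in [2], is that satisfiability of quantifier-free TSL formulas is decidable. We know of no decidable extension of TSL in the literature. Later treatments of unbounded height use abstraction [3] or interactive proof [4].

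TSL cannot count nodes. It also has no quantifiers, so it speaks about all levels at once only through its built-in operations. Neighbouring logics provide some of these features.

- Quantified logics with reachability [5, 6], and logics with list lengths [7, 8], follow finitely many pointer fields named in the formula. They do not quantify over an unbounded family of overlaid lists.
- The array property fragment [9] and the logic of [10] quantify over integer indices. They have no counting, and guards between quantified indices must be non-strict.
- Quantifier-free set constraints with cardinalities are in NP [11], as are some counting logics for arrays [12, 13]. They have no reachability.

### New results

Let TSL$^\#$ be quantifier-free TSL in which level terms may also use addition, binary numerals and coefficients, set sizes $|s|$, and path lengths $\mathrm{len}(p)$. Heaps are finite, of unbounded size.

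**Theorem A.** Satisfiability for TSL$^\#$ is NP-complete.

Section 2 defines a quantified logic QTSL into which TSL$^\#$ translates. Its formulas are Boolean combinations of a few structural atoms and of *blocks* $\forall\bar x\,\forall\bar i\,\psi$, where $\bar x$ ranges over addresses and $\bar i$ over levels. The *width* of a formula is the largest number of variables in a block prefix. A formula is *monotone* if two quantified levels are compared only in guards such as $i\le j\to\cdots$. Guards $i<j$ and $i\ne j$ are then excluded.

**Theorem B.** Satisfiability for QTSL has the following complexity.

| | Fragment | Complexity |
|---|---|---|
| 1 | Monotone and of fixed width, with either no counting or at most one address variable per block | NP-complete |
| 2 | As in row 1, with unbounded width | $\Sigma_2^p$-complete |
| 3 | Monotone, with counting | NEXPTIME-complete, already at width 2 |
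| 4 | Arbitrary guards, no counting | NEXPTIME-complete, already at width 2 |
| 5 | Arbitrary guards, with counting | Undecidable, already at width 3 with one count term |

Each of rows 1–4 contains TSL, with width 3 sufficing in row 1. Each is closed under Boolean operations, so entailment is decidable too. To our knowledge both theorems are new. They also give an NP bound for plain TSL, for which we make no separate priority claim. The proofs do not depend on the decision procedure of [1].

**Sources of techniques.** Replicating levels comes from [1, 9]. Ternary reachability is due to Nelson [14]. Bypassing deleted nodes is standard for list logics [15], and subdividing lists appears in [8]. The sparsification argument is that of Eisenbrand and Shmonin [16], used as in [11]. Forcing an exponential grid by counting follows [18].

## 2. The logic QTSL

A *structure* has a finite nonempty set $D$ of addresses and a linear order $K$ of values. Its levels are the natural numbers. It interprets:

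- address constants $a\in D$, integer constants $c\in\mathbb N$, and value constants $k\in K$;
- sets $S\subseteq D$, and paths $p$, which are finite sequences of distinct addresses;
- arrays $A:\mathbb N\to D$;
- pointer fields $f$, each consisting of a map $f_i:D\to D$ for every level $i$;
- value fields $\kappa:D\to K$ and height fields $h:D\to\mathbb N$.

A formula may use any number of symbols of each kind. They are uninterpreted, so constants act as existentially quantified variables.

**Terms.** A *level term* $t$ is an integer constant or a level variable. An *anchor* is a term generated by
$$u::=a\mid A[t]\mid f_t(u)$$
that contains at most one level variable, possibly several times. An *address term* $w$ is an anchor or an address variable. A *value term* is $k$ or $\kappa(w)$.

**Basic atoms** are comparisons $\le$ of value terms, and
$$w=w',\quad w\in S,\quad w\sqsubseteq_p w',\quad R_{f,t}(w,w',w''),\quad t\le t',\quad t\le h(w).$$
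Here $x\sqsubseteq_p y$ says that $x$ and $y$ occur in $p$, with $x$ no later than $y$. We write $x\in p$ for $x\sqsubseteq_p x$. The atom $R_{f,i}(x,y,z)$ says that $y$ occurs in the orbit $x,f_i(x),f_i^2(x),\dots$, and that $z$ does not occur strictly before the first occurrence of $y$. Thus $R_{f,i}(x,y,y)$ is ordinary reachability.

**Arithmetic atoms.** A *count term* $\#x.\theta$ denotes the number of addresses $x$ satisfying $\theta$, where $\theta$ is a Boolean combination of basic atoms with no address variable other than $x$. An arithmetic atom is a linear inequality in integer constants and count terms, with integer coefficients written in binary. It may contain at most one level variable, which occurs only inside its count terms.

**Structural atoms** contain no variables:

- $\mathrm{cat}(p,p',p'')$: the path $p''$ is the concatenation $pp'$.
- $\mathrm{link}(p,f,c)$: $f_c(x)=y$ whenever $y$ immediately follows $x$ in $p$.
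- $\mathrm{sorted}(p,\kappa)$: $\kappa$ is weakly increasing along $p$.
- $\mathrm{frame}(f,g,a)$: $f_i(x)=g_i(x)$ for all levels $i$ and all $x\ne a$.

**Formulas.** A *block* is a sentence $\forall\bar x\,\forall\bar i\,\psi$, where $\psi$ is built from basic and arithmetic atoms by $\wedge,\vee,\neg$. The prefix may be empty. Variables bound by $\#$ are not counted as variables of the block. A *formula* is a Boolean combination of blocks and structural atoms.

A formula is *monotone* if, within each block, every atom $i\le j$ between distinct level variables lies under an odd number of negations. Other connectives and comparisons are abbreviations. We write $n$ for the size of the formula.

**Examples.** Consider a skiplist with region $r$ and top level $l$. The following invariants lie in row 1 of Theorem B. First, a node is linked at exactly the levels up to its height:
$$\forall x\,\forall i\;\bigl(i\le l\to(R_{f,i}(\mathit{head},x,x)\leftrightarrow x\in r\wedge i\le h(x))\bigr).$$
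Second, the predecessor array $U$ brackets the search key $k$ at every level above the current level $c$:
$$\forall j\;\bigl(c<j\le l\to\kappa(U[j])<k\le\kappa(f_j(U[j]))\bigr).$$
In [1, §5] this invariant has a free parameter $j$ in place of the quantifier. Third, a size counter is correct: $\mathit{size}=\#x.(x\in r)$.

## 3. Preliminaries

A *conjunctive formula* is a conjunction of blocks and structural atoms. We assume that at least one address constant occurs.

**Lemma 1.** From $\varphi$ one can nondeterministically compute, in polynomial time, conjunctive formulas of size $O(n)$ such that:

- each output implies $\varphi$;
- each model of $\varphi$ satisfies some output, once fresh constants are interpreted.

No counting is introduced. Each block of an output is a block of $\varphi$, or has no level variable and at most one address variable.

*Proof.* Guess truth values for the blocks and structural atoms that make $\varphi$ true. Keep those guessed true. Replace a false block by the negation of its body, with fresh constants for its variables. Replace false structural atoms as follows, with fresh constants $b,b',c'$.

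- For $\mathrm{sorted}(p,\kappa)$, use $b\sqsubseteq_p b'\wedge\kappa(b')<\kappa(b)$.
- For $\mathrm{frame}(f,g,a)$, use $b\ne a\wedge f_{c'}(b)\ne g_{c'}(b)$.
- For $\mathrm{link}(p,f,c)$, use
$$b\sqsubseteq_p b'\wedge b\ne b'\wedge f_c(b)\ne b'\wedge\forall x\,(b\sqsubseteq_p x\sqsubseteq_p b'\to x=b\vee x=b').$$
- For $\mathrm{cat}(p,p',p'')$, use
$$(b\in p\wedge b\in p')\vee\neg\bigl(b\sqsubseteq_{p''}b'\leftrightarrow(b\sqsubseteq_p b'\vee b\sqsubseteq_{p'}b'\vee(b\in p\wedge b'\in p'))\bigr).$$

The last replacement is correct because a path is determined by its relation $\sqsubseteq$. ∎

We will shrink models by deleting addresses or levels. For this we need small solutions of linear systems that lie *below a given solution*.

**Lemma 2.** Let $Mz\le b$ be a system of $r$ inequalities in $s$ unknowns, with integer entries of absolute value at most $\Delta$. For every solution $z\in\mathbb N^s$ there is a solution $z'\in\mathbb N^s$ with $z'\le z$ coordinatewise and $\|z'\|_1\le(2+(s+1)\Delta)^r$.

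*Proof.* We use Pottier's theorem [17]: if an integer matrix $Q$ has $r$ rows, each of $\ell_1$-norm at most $L$, then every minimal nonzero solution of $Qy=0$ over $\mathbb N$ has $\|y\|_1\le(1+L)^r$.

Take $Q=(M\;\;\mathrm{Id}\;\;{-b})$. Its solution $(z,\,b-Mz,\,1)$ is a sum of minimal nonzero solutions. One summand has last coordinate $1$. Its first $s$ coordinates form $z'$. ∎

The bound is $2^{\mathrm{poly}(n)}$ whenever $r$ is polynomial in $n$, even if $s$ and $\Delta$ are exponential.

## 4. Three operations on models

Fix a conjunctive formula $\varphi$.

### 4.1 Compressing levels

A *skeleton* is defined like a structure, with the following changes.

- Its level set is $I=\{0,\dots,q\}$. Level variables, and the levels in $\mathrm{frame}$, range over $I$.
- All heights are less than $q$, and each integer constant $c$ has a *position* $\bar c<q$.
- It has a strictly increasing *labelling* $\nu:I\to\mathbb N$, with $\nu(0)=0$ and $\nu(\bar c+1)=\nu(\bar c)+1$ for every $c$.

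In basic and structural atoms, $c$ denotes $\bar c$. As a summand of an arithmetic atom, it denotes $\nu(\bar c)$.

**Lemma 3.** Let $\varphi$ be monotone. If $\varphi$ has a model, then it holds in a skeleton with $|I|\le2n+2$. If it holds in a skeleton, then it has a model. Both constructions leave $D$ and the sets unchanged.

*Proof.* Given a model, let $\eta$ bound all heights. Let $\nu$ enumerate, in increasing order, the set
$$\{0,\eta+1\}\cup\{c,\,c+1: c\text{ an integer constant of }\varphi\}.$$
Level $j$ of the skeleton copies the pointers and array entries of level $\nu(j)$. Put $\bar c=\nu^{-1}(c)$, and give $x$ the height $\max\{j:\nu(j)\le h(x)\}$, which is less than $q$.

A basic atom then holds at levels $\bar j$ of the skeleton exactly when it holds at levels $\nu(\bar j)$ of the model. The same follows for arithmetic atoms. Structural atoms remain true. So the skeleton satisfies $\varphi$.

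Conversely, given a skeleton, put $\pi(i)=\max\{j\in I:\nu(j)\le i\}$. Define a structure by
$$f'_i=f_{\pi(i)},\qquad A'[i]=A[\pi(i)],\qquad c'=\nu(\bar c),\qquad h'(x)=\nu(h(x)+1)-1.$$
Then $\pi(c')=\bar c$, and
$$i\le h'(x)\iff\pi(i)\le h(x),\qquad i\le c'\iff\pi(i)\le\bar c,\qquad c'\le i\iff\bar c\le\pi(i).$$
The middle equivalence uses $\nu(\bar c+1)=\nu(\bar c)+1$.

Hence every basic atom has the same truth value at $\bar i$ as it has in the skeleton at $\pi(\bar i)$, except possibly an atom $i\le j$ between distinct variables. Arithmetic atoms contain no such comparison, so they too keep their truth values.

If $i\le j$, then $\pi(i)\le\pi(j)$. So in passing from the skeleton to the structure, an exceptional atom can only change from true to false. It occurs negatively, so the body of each block stays true. Structural atoms are again preserved. ∎

### 4.2 Deleting addresses

In a structure or skeleton, let $N$ be the set of *named* addresses. These are the values, at all levels, of the address constants, the array entries, and the anchors of $\varphi$ including their subterms. An anchor has at most one level variable, so in a skeleton $|N|=O(n|I|)$.

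For $N\subseteq X\subseteq D$, define the *restriction* to $X$ as follows. Delete the addresses outside $X$ from all sets and paths, and restrict the value and height fields. Keep the constants and arrays. For $x\in X$, let $f^X_i(x)$ be the first member of $X$ in the sequence $f_i(x),f_i^2(x),\dots$. If there is none, let $f^X_i(x)=x$.

**Lemma 4.** Restriction preserves the values of the anchors of $\varphi$. It preserves the truth values of the basic atoms of $\varphi$ when address variables take values in $X$. True structural atoms remain true.

*Proof.* For anchors, use induction. If $f_t(u)$ occurs in $\varphi$, its value lies in $X$, so the pointer that it reads is unchanged.

Among basic atoms, only $R$ needs an argument. The new orbit of $x\in X$ is its old orbit with the terms outside $X$ deleted; if finitely many terms remain, the last is repeated forever. So the same members of $X$ occur, and their first occurrences come in the same order. This determines $R$ on $X$.

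Deletion clearly preserves $\mathrm{cat}$ and $\mathrm{sorted}$. For $\mathrm{link}$, two consecutive surviving members of $p$ were joined by a chain of pointers through deleted addresses. They are now joined directly.

For $\mathrm{frame}(f,g,a)$, take $x\in X\setminus\{a\}$. Since $a\in X$, the maps $f_i$ and $g_i$ agree at $x$ and outside $X$. The two orbits of $x$ therefore agree up to and including their first return to $X$, or forever if there is none. Thus $f_i^X(x)=g_i^X(x)$. ∎

### 4.3 Duplicating addresses

A *weighted skeleton* has positive integer weights $\lambda(x)$ for $x\in D$, with $\lambda=1$ on $N$. Count terms count each address with its weight.

**Lemma 5.** Suppose every block of $\varphi$ has at most one address variable. If $\varphi$ holds in a weighted skeleton, then it holds in an unweighted skeleton.

*Proof.* Replace each address $y$ by copies $y^1,\dots,y^{\lambda(y)}$. Each copy inherits the values, heights and set memberships of $y$. In every path, replace $y$ by $y^1\cdots y^{\lambda(y)}$. Constants and array entries refer to the unique copy of their old value. For every pointer field and level, put
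$$f'_i(y^e)=y^{e+1}\quad(e<\lambda(y)),\qquad f'_i(y^{\lambda(y)})=(f_i(y))^1.$$

This preserves $\mathrm{cat}$, $\mathrm{link}$ and $\mathrm{sorted}$. It preserves $\mathrm{frame}(f,g,a)$ because $a$ has only one copy. By induction, each anchor of $\varphi$ denotes the unique copy of its old value.

Let $X$ contain exactly one copy of each old address. Then $X$ contains all named addresses. From the chosen copy of $y$, the map $f'_i$ runs through the later copies of $y$, and then through the copies of $f_i(y)$ until it reaches the chosen one. This holds also when $f_i(y)=y$. Hence the restriction to $X$ is isomorphic to the original skeleton, ignoring weights.

Any given copy $y^e$ belongs to such an $X$. By Lemma 4, a basic atom with at most one address variable therefore holds at $y^e$ exactly when it held at $y$. It follows that each count term equals its old weighted value, and then that every block remains true. ∎

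## 5. Upper bounds in Theorem B

By Lemma 1 we may assume that $\varphi$ is conjunctive. In every certificate below, $K$ is cut down to the values actually used.

### 5.1 A linear system for monotone formulas

Let $\varphi$ be monotone and satisfiable. Take a skeleton from Lemma 3, so that $|I|=O(n)$ and $|N|=O(n^2)$.

An *instance* of a count term or arithmetic atom is obtained by giving its level variable, if it has one, a value in $I$. There are $O(n^2)$ instances. List the count instances as $\#x.\theta_1,\dots,\#x.\theta_d$. Let $v(x)\in\{0,1\}^d$ record which of the $\theta_j$ hold at $x$.

Form a system $\mathcal E(\nu,C)$ of $O(n^2)$ linear inequalities in the unknowns $\nu(0),\dots,\nu(q)$ and $C\in\mathbb N^d$. It contains:

- the conditions for $\nu$ to be a labelling;
- each instance of an arithmetic atom or its negation, whichever is true, with $\nu(\bar c)$ for $c$ and $C_j$ for $\#x.\theta_j$.

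The original labelling, together with $C=\sum_{x\in D}v(x)$, solves $\mathcal E$.

**Observation.** Restrict the skeleton to a set $X\supseteq N$, and give it weights $\lambda$ and a labelling $\nu'$. If $\bigl(\nu',\sum_{x\in X}\lambda(x)v(x)\bigr)$ solves $\mathcal E$, then the result satisfies $\varphi$.

Indeed, basic and structural atoms do not depend on the labelling. Lemma 4 preserves them, and hence preserves the vectors $v(x)$. The system $\mathcal E$ preserves the truth value of every arithmetic instance. So every remaining instance of every block is still true.

### 5.2 Rows 1 and 2

Among all representations
$$\sum_{x\in D\setminus N}v(x)=\sum_{y\in Y}\lambda(y)v(y),\qquad Y\subseteq D\setminus N,\quad\lambda(y)\in\mathbb N_{>0},$$
choose one with $|Y|$ least.

Distinct subsets of $Y$ have distinct sums of the vectors $v(y)$. Otherwise there are disjoint $Y_1,Y_2\subseteq Y$ with equal sums and $Y_1\ne\emptyset$. Subtracting $\min_{Y_1}\lambda$ from the weights on $Y_1$, and adding it to those on $Y_2$, would give a smaller representation. Therefore $2^{|Y|}\le(|Y|+1)^d$, and $|Y|=O(n^2\log n)$.

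Substitute $C=\sum_{x\in N}v(x)+\sum_{y\in Y}\lambda(y)v(y)$ in $\mathcal E$, and add the constraints $\lambda(y)\ge1$. Lemma 2 gives a solution $(\nu',\lambda')$ of polynomial bit length. By the Observation, $\varphi$ holds in a weighted skeleton on $N\cup Y$ that has a description of polynomial size.

Conversely, such a certificate proves satisfiability. If every block has at most one address variable, apply Lemma 5 and then Lemma 3. If there is no counting, weights are irrelevant and Lemma 3 suffices. In that case $d=0$, so $Y=\emptyset$ and $O(n^2)$ addresses are enough.

Each atom can be evaluated in the certificate in polynomial time. At fixed width there are polynomially many assignments to check, so satisfiability is in NP. At unbounded width the check is in coNP, so satisfiability is in $\Sigma_2^p$.

### 5.3 Row 3

With two address variables, duplication can falsify a block. We therefore use deletion alone.

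For $\beta\in\{0,1\}^d$, let $z_\beta$ be the number of unnamed addresses $x$ with $v(x)=\beta$. In $\mathcal E$, substitute
$$C=\sum_{x\in N}v(x)+\sum_\beta z_\beta\,\beta .$$
The resulting system in $(\nu,z)$ has exponentially many unknowns, but only $O(n^2)$ inequalities. Lemma 2 gives a solution $(\nu',z')\le(\nu,z)$ of norm $2^{\mathrm{poly}(n)}$.

Since $z'_\beta\le z_\beta$, we can keep exactly $z'_\beta$ unnamed addresses with vector $\beta$, for every $\beta$. Keep $N$ as well, and use the labelling $\nu'$ and unit weights. By the Observation, $\varphi$ holds in this unweighted skeleton of size $2^{\mathrm{poly}(n)}$.

Such a skeleton can be guessed and checked in exponential time. By Lemma 3 it proves satisfiability.

### 5.4 Row 4

With strict guards, replicating a level can falsify a block. We therefore delete levels instead. Since there is no counting, arithmetic atoms mention only integer constants.

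Take a model. List $0$ and the values of the integer constants as $0=\ell_0<\dots<\ell_q$, and put $g_j=\ell_j-\ell_{j-1}$. The truth values of the arithmetic atoms, together with the conditions $g_j\ge1$, form a linear system in $g$. Lemma 2 gives a solution $g'\le g$ with sum $L\le2^{\mathrm{poly}(n)}$. Put $\ell'_j=g'_1+\dots+g'_j$, so that $\ell'_q=L$.

The *slice* at level $i$ is the tuple of all maps $f_i$ and entries $A[i]$. Since $D$ is finite, there are finitely many possible slices. So there is an infinite set $J$ of levels that share one slice and exceed $\ell_q$ and every height.

Because $g'\le g$, there is a strictly increasing map $\rho:\mathbb N\to\mathbb N$ with $\rho(\ell'_j)=\ell_j$ for all $j$, and $\rho(i)\in J$ for all $i>L$. Reinterpret each constant of value $\ell_j$ as $\ell'_j$, and put
$$f'_i=f_{\rho(i)},\qquad A'[i]=A[\rho(i)],\qquad h'(x)=\max\{i:\rho(i)\le h(x)\}.$$
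Every basic atom, including $i\le j$, holds at $\bar i$ exactly when it held at $\rho(\bar i)$. Arithmetic and structural atoms are preserved. So we again have a model.

In this model all constants and heights are at most $L$, and all slices above $L$ are equal. Hence $|N|=O(n(L+2))$. By Lemma 4, the restriction to $N$ is a model. It is described by its levels $0,\dots,L+1$, so the description has exponential size.

To check a guessed description, it suffices to let level variables range over $0,\dots,L+n$, because above $L$ only their relative order matters. This takes exponential time.

## 6. Lower bounds in Theorem B

### 6.1 Rows 1 and 2

Replacing propositional variables $Y_j$ by atoms $a\in S_j$ gives NP-hardness. Given a quantified Boolean formula $\exists\bar Y\,\forall\bar Z\,\psi$, also replace each $Z_j$ by $i_j\le c$, and quantify the $i_j$ universally. The result is monotone and has no counting or address variables. This gives $\Sigma_2^p$-hardness.

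### 6.2 Rows 3 and 4

A *domino system* is a finite set $T$ of tiles with horizontal and vertical compatibility relations $H,V\subseteq T^2$. The following problem is NEXPTIME-hard [19, §6.1]: given a domino system and a word of $m$ tiles, can the $2^m\times2^m$ torus be tiled so that its first row begins with that word?

Use $2m$ set symbols to give each address two $m$-bit coordinates, and one further set symbol for each tile. Let $\mathrm{Diff}(x,y)$ say that $x$ and $y$ have different coordinate pairs. Let $\mathrm{Til}(x,y)$ say that:

- $x$ has exactly one tile, and it agrees with the given word where that word applies;
- if the coordinates of $y$ are the right or upper neighbour of those of $x$, then their tiles are related by $H$ or $V$, respectively.

Both are Boolean combinations of membership atoms, of polynomial size. Consider the formulas
$$\#x.(x=x)=4^m\;\wedge\;\forall x\,\forall y\,\bigl((x\ne y\to\mathrm{Diff}(x,y))\wedge\mathrm{Til}(x,y)\bigr)$$
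and
$$c=4^m\;\wedge\;\forall i,j<c\;\bigl((i<j\to\mathrm{Diff}(A[i],A[j]))\wedge\mathrm{Til}(A[i],A[j])\bigr).$$

Each describes $4^m$ addresses with distinct coordinate pairs, so each pair occurs exactly once among them. Each is therefore satisfiable exactly when the tiling exists. The first lies in row 3 and the second in row 4.

### 6.3 Row 5

It is undecidable whether a given domino system tiles some torus $(\mathbb Z/L\mathbb Z)^2$ with $L\ge1$ [20]. We show that counting and strict guards together define the cyclic successor on levels.

Below, all level variables are universally quantified and guarded by $\le c$. Take the conjunction of:

1. $\#x.(x\in S)=c+1$;
2. $A[i]\in S\wedge B[i]\in S$;
3. $i<j\to A[i]\ne A[j]\wedge B[i]\ne B[j]$;
4. $i<c\wedge B[i]=A[j]\to i<j$.

By (1)–(3), both $A$ and $B$ restrict to bijections from $\{0,\dots,c\}$ onto $S$. So $B[i]=A[j]$ defines a permutation $j=\sigma(i)$. By (4), $\sigma(i)>i$ for $i<c$. Downward induction and injectivity give $\sigma(i)=i+1$ for $i<c$, and then $\sigma(c)=0$.

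For each tile $\tau$, take a pointer field $f^\tau$. With an address constant $b$, put $P_\tau(i,j):=R_{f^\tau,i}(A[j],b,b)$. Add a block saying that exactly one $P_\tau(i,j)$ holds for each $i,j$. Add also the block with variables $i,j,j'$ and body
$$B[i]=A[j]\to\Bigl(\bigvee_{(\tau,\tau')\in H}\!P_\tau(i,j')\wedge P_{\tau'}(j,j')\Bigr)\wedge\Bigl(\bigvee_{(\tau,\tau')\in V}\!P_\tau(j',i)\wedge P_{\tau'}(j',j)\Bigr).$$
Every model yields a tiling of the torus of side $c+1$.

Conversely, given such a tiling, let $S=\{0,\dots,c\}$ and $D=S\sqcup\{b\}$. Let $A[i]=i$ and $B[i]=i+1$, both modulo $c+1$. Put $f^\tau_i(j)=b$ if position $(i,j)$ carries $\tau$, and make all other pointers self-loops. This is a model, and Theorem B is proved. ∎

**Remark.** Two restrictions on QTSL terms are also needed for decidability, even for monotone formulas without counting.

- If $i+1$ were a level term, we could drop (1)–(4) and replace the guard $B[i]=A[j]$ by $j=i+1\vee(i=c\wedge j=0)$.
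- If quantified addresses could be dereferenced, we could assert $\forall x\,f_c(g_c(x))=g_c(f_c(x))$, with tile constraints along $f_c$ and $g_c$. A torus tiling gives a model. In any finite model, the tiles of the addresses $f_c^{e}g_c^{e'}(a)$ are eventually periodic in $e$ and $e'$, and so give a torus tiling.

## 7. Embedding TSL, and the proof of Theorem A

### 7.1 The theory TSL

We recall the definition from [1, Figs. 3 and 4]. The sorts are addresses, levels, elements, keys, arrays, cells, memories, sets and paths. Keys form a linear order with endpoints $\pm\infty$. A cell is a tuple (data, key, arr, max) consisting of an element, a key, an array and a level. A memory maps addresses to cells. It maps $\mathit{null}$ to a fixed cell $\mathit{error}$, all of whose pointers are $\mathit{null}$.

The language has equality at all sorts; zero, successor and order on levels; the key order; array reads and writes; the cell constructor and selectors; memory reads $\mathit{rd}$ and updates $\mathit{upd}$; the usual set operations; and the path operations $\epsilon$, $[a]$, $\mathit{append}$ and $\mathit{path2set}$. Writing $f_l(x)=m(x).\mathit{arr}[l]$, the remaining symbols are as follows.

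- $\mathit{reach}(m,a,b,l,p)$ holds if $p=\epsilon$ and $a=b$, or if $p$ starts at $a$, follows $f_l$, and ends at an address that $f_l$ maps to $b$.
- $\mathit{getp}(m,a,b,l)$ is the shortest such $p$, or $\epsilon$ if there is none.
- $\mathit{addr2set}(m,a,l)$ is the set of addresses reachable from $a$ by $f_l$.
- $\mathit{ordList}(m,p)$ says that keys weakly increase along $p$.
- $\mathit{skiplist}(m,r,l,a,b)$ says the following, where $p_i=\mathit{getp}(m,a,b,i)$. The path $p_0$ is ordered, and $r=\mathit{addr2set}(m,a,0)$. Every node of $r$ has max at most $l$. For $i\le l$ we have $f_i(b)=\mathit{null}$. For $i<l$, every member of $p_{i+1}$ lies in $p_i$.

We have fixed two conventions that are needed to make the definitions in [1] unambiguous: $\mathit{getp}$ chooses the shortest path, and an update at $\mathit{null}$ has no effect.

### 7.2 The translation

**Proposition 6.** A TSL$^\#$ formula translates in polynomial time into an equisatisfiable monotone QTSL formula of linear size. The translation has width at most 3 and at most one address variable per block. For plain TSL it has no counting.

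*Proof.* Name every subterm by a fresh variable and conjoin the defining equations. For each skiplist atom, also name $0$ and $\mathit{getp}(m,a,b,0)$. All functions are total, so this preserves satisfiability.

Represent variables as follows.

- Elements and keys become value constants.
- Addresses, levels, arrays, sets and paths become the corresponding QTSL symbols.
- A cell $\gamma$ becomes its four components $(e_\gamma,k_\gamma,A_\gamma,l_\gamma)$.
- A memory $m$ becomes value fields $\delta,\kappa$, a pointer field $f$, and a height field $h$. Primes mark the fields of $m'$.

Define
$$\mathrm{Rd}(m,a,\gamma):=\ e_\gamma=\delta(a)\wedge k_\gamma=\kappa(a)\wedge\forall i\,\bigl(A_\gamma[i]=f_i(a)\wedge(i\le l_\gamma\leftrightarrow i\le h(a))\bigr),$$
$$\begin{aligned}\mathrm{Eq}(m,m',a):=\ &\mathrm{frame}(f,f',a)\ \wedge\\&\forall x\,\forall i\,\bigl(x\ne a\to\delta(x)=\delta'(x)\wedge\kappa(x)=\kappa'(x)\wedge(i\le h(x)\leftrightarrow i\le h'(x))\bigr).\end{aligned}$$
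The first says that $m(a)=\gamma$. The second says that $m$ and $m'$ agree away from $a$.

Conjoin the following side conditions.

- All key constants, and all values of key fields, lie between $-\infty$ and $+\infty$.
- $\forall i\,A_{\mathit{error}}[i]=\mathit{null}$, and $\mathrm{Rd}(m,\mathit{null},\mathit{error})$ for every memory $m$.
- $\forall x\,(x\notin\epsilon)$, where $\epsilon$ is treated as a path symbol.
- $\forall x\,(x\in p\to x\sqsubseteq_p\mathit{last}_p)$ for every path $p$, with a fresh constant $\mathit{last}_p$.

Now replace each atom by an equivalent formula. Level arithmetic, array reads, and comparisons of addresses, elements and keys are already in QTSL. Array equality is $\forall i\,A[i]=B[i]$. Cell operations and equalities are componentwise. Set operations, set comparisons and $\mathit{path2set}$ are expressed pointwise with one address variable. Apart from $\mathit{skiplist}$, the other atoms are in the table, where double brackets refer to an earlier row.

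| Atom | Translation |
|---|---|
| $B=A\{l\leftarrow a\}$ | $B[l]=a\wedge\forall i\,(i\ne l\to B[i]=A[i])$ |
| $\gamma=\mathit{rd}(m,a)$ | $\mathrm{Rd}(m,a,\gamma)$ |
| $m=m'$ | $\mathrm{Eq}(m,m',\mathit{null})$ |
| $m'=\mathit{upd}(m,a,\gamma)$ | $\mathrm{Eq}(m,m',a)\wedge(a=\mathit{null}\vee\mathrm{Rd}(m',a,\gamma))$ |
| $p=p'$ | $\mathrm{cat}(p,\epsilon,p')$ |
| $p=[a]$ | $\forall x\,(x\in p\leftrightarrow x=a)$ |
| $\mathit{append}(p,p',p'')$ | $\mathrm{cat}(p,p',p'')$ |
| $\mathit{ordList}(m,p)$ | $\mathrm{sorted}(p,\kappa)$ |
| $s=\mathit{addr2set}(m,a,l)$ | $\forall x\,(x\in s\leftrightarrow R_{f,l}(a,x,x))$ |
| $\mathit{reach}(m,a,b,l,p)$ | $([\![p=\epsilon]\!]\wedge a=b)\vee\bigl(a\in p\wedge\forall x(x\in p\to a\sqsubseteq_p x)\wedge\mathrm{link}(p,f,l)\wedge f_l(\mathit{last}_p)=b\bigr)$ |
| $p=\mathit{getp}(m,a,b,l)$ | $([\![\mathit{reach}(m,a,b,l,p)]\!]\wedge b\notin p)\vee(\neg R_{f,l}(a,b,b)\wedge[\![p=\epsilon]\!])$ |
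| $l=\lvert s\rvert$ | $l=\#x.(x\in s)$ |
| $l=\mathrm{len}(p)$ | $l=\#x.(x\in p)$ |

For $\mathit{skiplist}(m,r,l,a,b)$, the table covers the conditions that $p_0$ is ordered and $r=\mathit{addr2set}(m,a,0)$. Membership of $x$ in $p_i$ is expressed by
$$\mathrm{On}_i(x):=R_{f,i}(a,b,b)\wedge R_{f,i}(a,x,b)\wedge x\ne b.$$
The remaining conditions are
$$\forall x\,\forall i\,(x\in r\wedge i\le h(x)\to i\le l),\qquad\forall i\,(i\le l\to f_i(b)=\mathit{null}),$$
$$\forall x\,\forall i\,\forall j\,\bigl(i\le j\wedge j\le l\wedge\mathrm{On}_j(x)\to\mathrm{On}_i(x)\bigr).$$
By transitivity, the last block is equivalent to the inclusions between consecutive levels. It is the only block that compares two level variables, and it is monotone.

Under the side conditions each replacement is an equivalence, so it is also valid under negation. A TSL$^\#$ model gives a QTSL model by taking $K$ to be the key order followed by any linear ordering of the elements. A QTSL model gives a TSL$^\#$ model by taking $K$ as the elements and its interval $[-\infty,+\infty]$ as the keys. ∎

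**Proof of Theorem A.** Membership in NP follows from Proposition 6 and row 1 of Theorem B. Hardness follows by replacing propositional variables with atoms $a\in s_j$. ∎

The translation works atom by atom. TSL atoms can therefore be mixed freely with quantified blocks about the same memories, arrays and sets, and the bounds of Theorem B still apply.

### 7.3 Infinite address sets

The definition in [1] also permits infinitely many addresses. For plain TSL this makes no difference, so our results contain the original theorem in full.

**Corollary 7.** A quantifier-free TSL formula of size $n$ that is satisfiable over any address set has a model with $O(n^2)$ addresses.

*Proof.* Proposition 6 for plain TSL, Lemma 1 and Lemma 4 do not use finiteness of $D$. Lemma 3 uses it only to bound the heights.

Take a model of a conjunctive formula produced by the translation and Lemma 1. Let $\eta$ bound the values of all its integer constants, and replace every height field $h$ by $\min(h,\eta)$. Atoms $c\le h(w)$ keep their truth values. Where heights are compared with quantified levels, the blocks assert only conditions of the forms $h(a)=l$, $h(x)=h'(x)$ and $h(x)\le l$. These remain true.

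Heights are now bounded. Pass to a skeleton by Lemma 3, restrict it to its $O(n^2)$ named addresses by Lemma 4, and apply Lemma 3 again. ∎

The extension by counting is proper. Suppose a TSL formula, possibly with auxiliary variables, expressed $|s|=|s'|$. Take a model in which $s$ and $s'$ are disjoint and sufficiently large, and pass to a skeleton. Deleting one unnamed member of $s$ then gives a model with $|s|\ne|s'|$, a contradiction.

## References

1. C. Sánchez, A. Sánchez. A decidable theory of skiplists of unbounded size and arbitrary height. arXiv:1301.4372, 2013.
2. A. Sánchez, C. Sánchez. Formal verification of skiplists with arbitrary many levels. ATVA 2014.
3. P. A. Abdulla, B. Jonsson, C. Q. Trinh. Fragment abstraction for concurrent shape analysis. ESOP 2018.
4. N. Patel, D. Shasha, T. Wies. Verifying lock-free search structure templates. ECOOP 2024.
5. S. Lahiri, S. Qadeer. Back to the future: revisiting precise program verification using SMT solvers. POPL 2008.
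6. S. Itzhaky, A. Banerjee, N. Immerman, A. Nanevski, M. Sagiv. Effectively-propositional reasoning about reachability in linked data structures. CAV 2013.
7. A. Bouajjani, C. Drăgoi, C. Enea, M. Sighireanu. A logic-based framework for reasoning about composite data structures. CONCUR 2009.
8. C. David, D. Kroening, M. Lewis. Propositional reasoning about safety and termination of heap-manipulating programs. ESOP 2015; arXiv:1410.5088.
9. A. Bradley, Z. Manna, H. Sipma. What's decidable about arrays? VMCAI 2006.
10. M. Horbach, M. Voigt, C. Weidenbach. On the combination of the Bernays–Schönfinkel–Ramsey fragment with simple linear integer arithmetic. CADE 2017; arXiv:1705.08792.
11. V. Kunčak, M. Rinard. Towards efficient satisfiability checking for Boolean algebra with Presburger arithmetic. CADE 2007.
12. F. Alberti, S. Ghilardi, E. Pagani. Cardinality constraints for arrays (decidability results and applications). *Formal Methods in System Design* 51, 2017.
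13. R. Raya, V. Kunčak. NP satisfiability for arrays as powers. arXiv:2109.05363.
14. G. Nelson. Verifying reachability invariants of linked structures. POPL 1983.
15. S. Ranise, C. Zarba. A theory of singly-linked lists and its extensible decision procedure. SEFM 2006.
16. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Operations Research Letters* 34, 2006.
17. L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA 1991.
18. S. Tobies. The complexity of reasoning with cardinality restrictions and nominals in expressive description logics. *JAIR* 12, 2000.
19. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
20. Y. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal* 13, 1972.
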